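\documentclass{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathrm{Aff}_{\calH}(\R^{n-1})}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
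\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{Isometries of one-loop deformed q-map spaces\\ from the expansion of a cubic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cort\'es, Gil-Garc\'ia and Thung proved that every one-loop deformed q-map space of dimension $4n$ carries an effective isometric action of a semidirect product of an affine group of $\R^{n-1}$ with a cyclic quotient of the Heisenberg group of dimension $2n+1$. We give a short proof of this theorem by linear algebra. If $h$ is the cubic polynomial defining the space, then the symplectic product of the period vectors at two points $x$ and $y$ equals $h(x-y)$. This identity produces the symplectic representation of the affine group, and each term of the metric is then seen to be invariant.
\end{abstract}

\tableofcontents

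\section{Introduction}

The \emph{supergravity c-map} \cite{FS90} turns a projective special K\"ahler manifold $\bar M$ of real dimension $2n-2$ into a quaternionic K\"ahler manifold $\bar N$ of dimension $4n$ and negative scalar curvature. Its metric belongs to an explicit family $g^c_{\bar N}$, $c\geq0$, the \emph{one-loop deformation}, which was found in \cite{RSV06} and proved to be quaternionic K\"ahler in \cite{ACDM15}. One speaks of a \emph{q-map space} when $\bar M$ comes, through the \emph{supergravity r-map} \cite{dWVP92}, from a projective special real manifold $\calH$. This is a hypersurface in $\R^{n-1}$ on which a homogeneous cubic polynomial $h$ equals $1$.\medskip

For $c=0$, the isometries induced by the affine symmetries of the r-map are described in \cite[Appendix~A]{CDJL21} and \cite[Section~2.6]{CT22} by explicit symplectic matrices; see \cite{dWVVP93} for earlier work in supergravity. For $c>0$, infinitesimal automorphisms of $\bar M$ were lifted to Killing fields in \cite{CST21}. Mantegazza and Saha \cite{MS22} lifted automorphisms globally, for integer values of their deformation parameter, using variations of Hodge structure and the twist construction. Cort\'es, Gil-Garc\'ia and Thung \cite[Theorem~3.6]{CGT24} then showed that, for all $c\geq 0$, the group
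$$\big((\R_{>0}\times\Aut(\calH))\ltimes\R^{n-1}\big)\ltimes(\Heis_{2n+1}/\calF),$$
with $\calF$ infinite cyclic and central, acts effectively and isometrically on any deformed q-map space. They construct a moment map on the rigid c-map space, lift the action to a circle bundle and compare it with the Killing fields of \cite{CST21}. The symplectic representation of the affine factor is taken from \cite{CDJL21}.\medskip

Our aim is to prove the same statement, Theorem~\ref{thm:main} below, directly from the formula defining the metric. No earlier result on symmetries is used, not even for $c=0$. The argument rests on the identity
$$\Omega(\Pi(x),\Pi(y))=h(x-y)$$
for the period vector $\Pi$ of the cubic prepotential, which is just the binomial expansion of the right-hand side. An element of the affine group multiplies $h(x-y)$ by a constant. After rescaling, it therefore preserves all symplectic products in a spanning family of vectors, and so it is induced by a unique symplectic map. In this way we get the representation without writing down a matrix or checking a group relation (Section~\ref{sec:r}). Since the metric is expressed through $\Omega$, $\Pi$ and the first derivatives of $\Pi$, its invariance follows (Section~\ref{sec:c}).\medskip

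The ingredients are classical. Up to sign conventions, the identity is the formula $\langle e^x,e^y\rangle=\int e^{x-y}$ for the Mukai pairing in mirror symmetry, and for $y=\bar x$ it is the usual expression for the K\"ahler potential. Defining a linear isometry by matching Gram matrices is a standard device, for instance in the theory of reproducing kernels. The description of special K\"ahler geometry by a cone in a symplectic vector space is that of \cite{ACD02}. The closest precedent for Section~\ref{sec:c} is the gluing theorem \cite[Theorem~12]{CDS17}, where the terms of the deformed metric are checked one at a time under symplectic changes of special coordinates, with the help of \cite[Lemma~4]{CHM12}. Our contribution is to derive both the group action and the invariance from the one identity above.\medskip

\textbf{Notation:} Throughout, $n\geq2$ and $\I=\sqrt{-1}$. The indices $i,j$ run from $0$ to $n-1$ and $a,b$ from $1$ to $n-1$. Repeated indices are summed.

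\section{Symmetries of r-map spaces}\label{sec:r}

In this section we recall the r-map and its affine symmetries, and we represent the latter by linear symplectic maps.

\subsection{The supergravity r-map}

\begin{definition}
Let $h$ be a homogeneous cubic polynomial on $\R^{n-1}$. A hypersurface $\calH\subset\{h=1\}$ is a \emph{projective special real (PSR) manifold} if $-\partial^2h$ is positive definite on $T\calH$. We write $\Aut(\calH):=\{A\in\GL(n-1,\R)\mid A\calH=\calH\}$.
\end{definition}

We extend $h$ to $\C^{n-1}$ and denote its partial derivatives by $h_a$. At $t\in\calH$, Euler's identity gives $\d h_t(t)=3$ and $\partial^2h_t(t,\cdot)=2\,\d h_t$. Thus $t$ is transversal to $\calH$, so the cone $U:=\R_{>0}\cdot\calH$ is open. Moreover, $t$ is $\partial^2h_t$-orthogonal to $T_t\calH$ and $\partial^2h_t(t,t)=6$, so $\partial^2h_t$ is non-degenerate.\medskip

The \emph{supergravity r-map} assigns to $\calH$ the K\"ahler manifold
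$$\bar M:=\R^{n-1}+\I U,\qquad \bar g:=\frac{\partial^2\calK}{\partial z^a\partial\bar z^b}\,\d z^a\d\bar z^b,\qquad \calK:=-\log K,\qquad K(z):=8h(\Im z).$$
It is projective special K\"ahler \cite{CHM12}, with prepotential $\mathfrak F(X)=-h(X^1,\dots,X^{n-1})/X^0$ on the cone $M:=\{X^0(1,z)\mid X^0\in\C^*,\ z\in\bar M\}\subset\C^n$.\medskip

An element $(\lambda,A,v)$ of the group
$$\Aff:=(\R_{>0}\times\Aut(\calH))\ltimes\R^{n-1}$$
defines the affine map $\varphi(x)=\lambda Ax+v$ of $\C^{n-1}$, which preserves $\bar M$. By homogeneity, the polynomials $h\circ A$ and $h$ agree on the open set $U$, hence everywhere. Therefore
\begin{equation}\label{eq:scale}
h(\varphi(x)-\varphi(y))=\lambda^3\,h(x-y),\qquad \varphi^*K=\lambda^3K.
\end{equation}
In particular $\varphi$ determines $\lambda$, and with it $A$ and $v$. We may thus identify $(\lambda,A,v)$ with $\varphi$, and the action on the open set $\bar M\subset\C^{n-1}$ is effective.

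\subsection{Symplectic lifts}

Let $V=\R^{2n}$, with points $p=(\zeta^0,\zeta^a,\tilde\zeta_0,\tilde\zeta_a)$ and symplectic form
$$\Omega(p,p'):=\tilde\zeta_i\zeta'^i-\zeta^i\tilde\zeta'_i.$$
We extend $\Omega$ bilinearly to $V_\C=V\otimes\C$. The \emph{period vector} at $x\in\C^{n-1}$ is the value of $(X^i,\partial\mathfrak F/\partial X^i)$ at $X=(1,x)$, that is,
$$\Pi(x):=\big(1,\ x^a,\ h(x),\ -h_a(x)\big)\in V_\C.$$
The binomial expansion of a homogeneous cubic reads
\begin{equation}\label{eq:key}
h(x-y)=h(x)-h_a(x)y^a+x^ah_a(y)-h(y)=\Omega(\Pi(x),\Pi(y)).
\end{equation}

\begin{proposition}\label{prop:lift}
For every $\varphi=(\lambda,A,v)\in\Aff$ there is a unique linear map $S_\varphi:V\longrightarrow V$ such that
\begin{equation}\label{eq:lift}
S_\varphi\Pi(x)=\lambda^{-3/2}\,\Pi(\varphi(x))\qquad\text{for all }x\in\C^{n-1}.
\end{equation}
The assignment $\varphi\longmapsto S_\varphi$ is a homomorphism into $\Sp(V,\Omega)$.
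\end{proposition}

\begin{proof}
The components $1,x^a,h_a,h$ of $\Pi$ are linearly independent polynomials. Indeed, they are homogeneous of degrees $0,1,2,3$, respectively, and a relation $u^ah_a=0$ differentiates to $\partial^2h(u,\cdot)=0$, which forces $u=0$. So there are points $x_1,\dots,x_{2n}\in\R^{n-1}$ for which the vectors $\Pi(x_k)$ form a basis of $V$. This proves uniqueness.\medskip

Put $\Pi'(x):=\lambda^{-3/2}\Pi(\varphi(x))$. By \eqref{eq:scale} and \eqref{eq:key},
$$\Omega(\Pi'(x),\Pi'(y))=\Omega(\Pi(x),\Pi(y))\qquad\text{for all }x,y\in\C^{n-1}.$$
Hence the real linear map $S_\varphi$ sending $\Pi(x_k)$ to $\Pi'(x_k)$ is symplectic, and the $\Pi'(x_k)$ form a basis as well. For any $x$, the vectors $S_\varphi\Pi(x)$ and $\Pi'(x)$ have the same product with each $\Pi'(x_k)$, namely $\Omega(\Pi(x),\Pi(x_k))$. They are therefore equal, which is \eqref{eq:lift}. Finally, $S_\varphi S_\psi$ satisfies \eqref{eq:lift} for $\varphi\circ\psi$, so it equals $S_{\varphi\circ\psi}$ by uniqueness.
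\end{proof}

\section{Symmetries under the deformed c-map}\label{sec:c}

We now recall the deformed metric, write down the group action and check that it is isometric.

\subsection{The one-loop deformed metric}

We realize the Heisenberg group $\Heis_{2n+1}$ as $V\times\R$ with the product
$$(p,\sigma)\cdot(p',\sigma'):=(p+p',\ \sigma+\sigma'-\Omega(p,p')),$$
and fix an infinite cyclic subgroup $\calF$ of its center $\{0\}\times\R$. For $z\in\bar M$ put $z^0:=1$ and
$$\tau_{ij}:=\frac{\partial^2\mathfrak F}{\partial X^i\partial X^j}(1,z),\qquad N_{ij}:=-2\Im\tau_{ij},\qquad W_i:=\d\tilde\zeta_i-\tau_{ij}\,\d\zeta^j,\qquad\theta:=\d\sigma+\Omega(p,\d p).$$
Up to a constant factor, $N=(N_{ij})$ is the matrix of the pseudo-K\"ahler metric of $M$. We denote its inverse by $(N^{ij})$ and write $\d^c=\I(\bar\partial-\partial)$.

\begin{definition}\label{def:metric}
For $c\geq0$, the \emph{one-loop deformed q-map space} of $\calH$ is the manifold
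$$\bar N:=\bar M\times\R_{>0}\times(\Heis_{2n+1}/\calF),$$
with coordinates $(z,\rho,p,\sigma)$ and metric
\begin{equation}\label{eq:metric}
\begin{split}
g^c_{\bar N}:={}&\frac{\rho+c}{\rho}\,\bar g+\frac{\rho+2c}{4\rho^2(\rho+c)}\,\d\rho^2+\frac{\rho+c}{64\rho^2(\rho+2c)}\,(\theta-4c\,\d^c\calK)^2\\
&+\frac{\rho+c}{2\rho^2}\,\frac{|z^iW_i|^2}{K}-\frac{1}{4\rho}\,N^{ij}W_i\overline W_j.
\end{split}
\end{equation}
\end{definition}

This is the metric of \cite{RSV06} and \cite[Equation~(4.11)]{ACDM15}, in the normalization of \cite[Section~2.3]{CT22}. By \cite[Theorem~5]{ACDM15} it is quaternionic K\"ahler and coincides, up to a constant factor, with the metric that the HK/QK correspondence induces on the hypersurface $\{\arg X^0=0\}\subset T^*M\times S^1$. Here $\sigma$ is a constant multiple of the angle on $S^1$, which fixes one choice of $\calF$. The same identification is made in \cite{CGT24}. The proof below uses only formula \eqref{eq:metric}.\medskip

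To express the last two terms through $\Omega$, consider the linearly independent vectors
$$e_i(z):=\big(\delta_i^j,\ \tau_{ij}\big)_{j=0,\dots,n-1}\in V_\C.$$
By construction $e_a=\partial_a\Pi$, and Euler's identity for $\mathfrak F$ gives $z^ie_i=\Pi$. So the $e_i(z)$ form a basis of
$$L_z:=\spn_\C\{\Pi(z),\partial_1\Pi(z),\dots,\partial_{n-1}\Pi(z)\}.$$
Inserting them into the definition of $\Omega$, we get
\begin{equation}\label{eq:WN}
W_i=\Omega(\d p,e_i),\qquad z^iW_i=\Omega(\d p,\Pi(z)),\qquad N_{ij}=\I\,\Omega(e_i,\bar e_j).
\end{equation}

\subsection{The semidirect product}

By Proposition~\ref{prop:lift}, the group $\Aff$ acts on $\Heis_{2n+1}$ by the automorphisms $(p,\sigma)\longmapsto(S_\varphi p,\sigma)$. These fix the center pointwise, so we can form the semidirect product $\Aff\ltimes(\Heis_{2n+1}/\calF)$. For $u\in\Heis_{2n+1}/\calF$ and $\varphi\in\Aff$ we set
\begin{equation}\label{eq:action}
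\begin{split}
u\cdot(z,\rho,p,\sigma)&:=(z,\rho,u\cdot(p,\sigma)),\\
\varphi\cdot(z,\rho,p,\sigma)&:=(\varphi(z),\rho,S_\varphi p,\sigma).
\end{split}
\end{equation}
Conjugating the left translation by $u$ with an automorphism gives the left translation by the image of $u$. Hence \eqref{eq:action} defines an action of the semidirect product on $\bar N$.

\begin{theorem}\label{thm:main}
For every PSR manifold $\calH\subset\R^{n-1}$ and every $c\geq0$, the action \eqref{eq:action} of
$$\Aff\ltimes(\Heis_{2n+1}/\calF)$$
on $(\bar N,g^c_{\bar N})$ is isometric and effective.
\end{theorem}

\begin{proof}
Left translation by $(p_0,\sigma_0)$ preserves $z$, $\rho$ and $\d p$. It pulls $\theta$ back to
$$\d\sigma-\Omega(p_0,\d p)+\Omega(p_0+p,\d p)=\theta.$$
Since $p$ and $\sigma$ enter \eqref{eq:metric} only through $\d p$ and $\theta$, it is an isometry.\medskip

Now let $\varphi=(\lambda,A,v)$ and $S:=S_\varphi$. We show that $\varphi$ preserves each term of \eqref{eq:metric}.
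\begin{enumerate}[(a)]
\item The map $\varphi$ is holomorphic on $\bar M$ and changes $\calK$ by a constant, by \eqref{eq:scale}. So it preserves $\bar g$ and $\d^c\calK$. It also preserves $\rho$ and, as $S$ is symplectic, $\theta$. This settles the first three terms.

\item By \eqref{eq:lift} and \eqref{eq:WN},
$$\varphi^*(z^iW_i)=\Omega\big(S\,\d p,\ \lambda^{3/2}S\,\Pi(z)\big)=\lambda^{3/2}z^iW_i.$$
Together with $\varphi^*K=\lambda^3K$, this shows that the fourth term is invariant.

\item Equation \eqref{eq:lift} and its first derivatives give $SL_z=L_{\varphi(z)}$. Thus $Se_i(z)=C_i^{\,j}e_j(\varphi(z))$ for an invertible matrix $C$. Regard $W=(W_i)$ as a column and put $W':=\varphi^*W$, $N':=\varphi^*N$. Since $S$ is real and symplectic, \eqref{eq:WN} yields
$$W=CW',\qquad N=CN'C^\dagger,$$
where $\dagger$ is the conjugate transpose. Hence $W^\dagger N^{-1}W=W'^\dagger N'^{-1}W'$, which is the invariance of the last term.
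\end{enumerate}

Finally, suppose that $u\varphi$ acts trivially. Then $\varphi$ fixes $\bar M$ pointwise, so it is the identity element. Consequently the left translation by $u$ on $\Heis_{2n+1}/\calF$ is trivial, and $u$ is the identity element too.
\end{proof}

\begin{remark}
The group and the action are those of \cite{CGT24}. To see this, embed $M$ in $V_\C$ by $X^0(1,z)\longmapsto X^0\Pi(z)$. The conical special K\"ahler structure of $M$ is induced by $\Omega$ and the real structure of $V_\C$. By \eqref{eq:lift}, $S_\varphi$ therefore restricts to the automorphism
$$(X^0,z)\longmapsto(\lambda^{-3/2}X^0,\varphi(z))$$
of $M$. It is the only automorphism covering $\varphi$ that multiplies $X^0$ by a positive factor, because automorphisms preserve the squared length of the Euler field, a constant multiple of $|X^0|^2K$. So it is the lift used in \cite{CGT24}. Up to a constant factor, $p$ corresponds to the covector $\Omega(p,\d\Re(X^0\Pi))$ on $M$, so $p\longmapsto S_\varphi p$ is the cotangent lift. The two models of the Heisenberg group differ only in the normalization of the coordinates.
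\end{remark}

\begin{remark}
The matrices of $S_\varphi$ can be recovered if desired. Identify $p\in V$ with the polynomial
$$P_p(x):=\Omega(p,\Pi(x))=\tilde\zeta_0+\tilde\zeta_ax^a+\zeta^ah_a(x)-\zeta^0h(x).$$
Then \eqref{eq:lift} says that $P_{S_\varphi p}=\lambda^{3/2}P_p\circ\varphi^{-1}$. The representation is thus change of variables on the span of $h$ and its derivatives. Comparing coefficients gives the formulas for dilations and translations in \cite[Section~2.6]{CT22}.
\end{remark}

\begin{remark}
The proof uses neither the size of $\calF$ nor the form of the coefficients in \eqref{eq:metric} as functions of $\rho$. It applies unchanged when $\calF$ is trivial, and for every $c\in\R$ on any range of $\rho$ where \eqref{eq:metric} is defined.
\end{remark}

\end{document}
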